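\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{restated}{Theorem 1 (restated)}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RT}{\mathtt{RT}}
\newcommand{\Lb}{\mathtt{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mainstatement}{Let $k\ge2$ be an integer. Every weighted
undirected graph on $n$ vertices has a labeled routing scheme with expected
stretch $2k-1$, in which the tables have $\Ot(n^{1/k})$ words on average, the
labels have $\Ot(k)$ words, and the headers have $\Ot(1)$ words. The tables and
labels are fixed, and all random choices are made by the source.}

\title{A Simple Proof of Optimal Expected Stretch for Compact Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

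\begin{document}
\maketitle

\begin{abstract}
A compact routing scheme accepts somewhat longer routes in exchange for small
routing tables. Chechik, Kadria, Lifshitz, and Roditty~[arXiv'26] recently gave
a labeled scheme for weighted undirected graphs with expected stretch $2k-1$
and $\Ot(n^{1/k})$ average local storage. In their scheme the source solves a
linear program, whose value they bound by duality, a potential function built
from quantiles, and the Cauchy--Schwarz inequality.

We prove the same theorem with an explicit rule. The source goes through the
pivots in the order of the Thorup--Zwick distance query, and skips each one by
an independent coin. The stretch analysis is one telescoping product and one
telescoping sum.
\end{abstract}

\section{Introduction}

A network has to deliver messages between its vertices, although no single
vertex can afford to store a map of the whole network. Compact routing asks how
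short the routes can be when the storage is small.

In the \emph{preprocessing phase} of a \emph{labeled routing scheme}, we see
the graph and give each vertex a \emph{routing table} and a \emph{label}. In
the \emph{routing phase}, a message moves from a source $u$ to a destination
$v$ one edge at a time. The current vertex chooses the next edge from its own
table, the label of $v$, and a rewritable \emph{header}. Write $d(u,v)$ for the
distance and $\hat d(u,v)$ for the length of the walk. The scheme has
\emph{expected stretch} $\alpha$ if every pair $u,v$ satisfies
$\EE[\hat d(u,v)]\le\alpha\,d(u,v)$, where the expectation is over the coins of
the routing phase only. Its \emph{average local storage} is the mean size of a
table.\footnote{Sizes are counted in words of $O(\log n)$ bits, and $\Ot$
suppresses factors polylogarithmic in $n$.}

With tables of $\Ot(n^{1/k})$ words, Thorup and Zwick~\cite{TZ01} achieved
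stretch $4k-5$, and Chechik~\cite{Che13} brought the coefficient of $k$ below
$4$. Kadria and Roditty~\cite{KR25} reached $\approx2.64k$ by bounding the
storage only on average. Chechik, Kadria, Lifshitz, and Roditty~\cite{CKLR26}
then randomized the routing and obtained expected stretch $2k-1$, which is best
possible under the Erd\H{o}s girth conjecture~\cite{TZ01,Zin22,CKLR26}.
Table~\ref{tab} lists these bounds.

\paragraph{Our techniques.}
We join two existing ideas. The first is to alternate between the pivots of $u$
and those of $v$, as in~\cite{TZ05,KR25}. The second is to charge the cost of a
random sequence of visits to the gaps between consecutive pivot distances, one
gap at a time. It comes from~\cite[Section~6.1]{CKLR26}, where it is applied to
the pivots of $u$ alone and gives expected stretch $4k-5$ for name-independent
routing. Our contribution is to observe that on the alternating sequence this
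charging gives exactly $2k-1$, and to choose the visits by independent coins,
which makes the charging elementary.

\subsection{Labeled routing with average storage}

We give a new proof of the main theorem of~\cite{CKLR26}.

\begin{theorem}[Theorem~1 of~\cite{CKLR26}]\label{T-main}
\mainstatement
\end{theorem}

The only earlier proof that we know is in~\cite[Section~4 and
Appendix~B.1]{CKLR26}. There, the source finds a fallback route and a lower
bound on $d(u,v)$, and draws one pivot to visit from an optimal solution of a
linear program. The analysis passes to the dual, reweights it, follows an
integral of its quantile function over pairs of levels, and ends with the
Cauchy--Schwarz inequality. We keep the tables and labels of that scheme, and
replace these steps by the rule~\eqref{e-rule} and Lemma~\ref{L-count}. The one
result that we use without proof is routing in trees (Lemma~\ref{L-tree}).

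\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\hline
Stretch & Storage $\Ot(n^{1/k})$ & Graphs & Reference\\
\hline
$4k-5$ & worst-case & weighted & \cite{TZ01}\\
$\approx3.68k$ & worst-case & unweighted & \cite{Che13}\\
$\approx3.05k$ & worst-case & unweighted & \cite{CKLR26}\\
\hline
$\approx2.64k$ & average & weighted & \cite{KR25}\\
$\approx2.47k$ & average & weighted & \cite{CKLR26}\\
$2k-1$, expected & average & weighted & \cite{CKLR26}, reproved here\\
\hline
\end{tabular}
\caption{Selected bounds for labeled routing.}
\label{tab}
\end{table}

\subsection{Related work}

Guessing an unknown distance at randomly shifted geometric scales is standard
in online search and bidding~\cite{KRT96,CKNY08}, and it is how
\cite[Section~6.1]{CKLR26} chooses its visits. Our coins are a memoryless form
of this idea: they arise when the logarithms of the guesses form a Poisson
process of rate one. The same probabilities appear in weighted reservoir
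sampling~\cite{Cha82}. The proof uses neither interpretation. In a different
direction, Elkin and Shabat~\cite{ES26} derive routing schemes from
almost-Ramsey spanning tree covers, which they construct with stretch
$(4+\varepsilon)k$ in general graphs.

\subsection{Organization}

Section~\ref{S-prel} recalls the standard tools, and Section~\ref{S-over}
explains the idea. The scheme and the proof of Theorem~\ref{T-main} are in
Section~\ref{S-avg}. Section~\ref{S-disc} says what the proof does not give.

\section{Preliminaries}\label{S-prel}

We work in the model of~\cite{CKLR26}. The graph $G=(V,E)$ is connected and
undirected, with $n\ge2$ vertices. The identifiers $\id(x)\in\{1,\ldots,n\}$
and the port numbers are given. The edge weights are positive integers bounded
by a polynomial in $n$, so a distance between distinct vertices is at least $1$
and takes $O(1)$ words. Let $[k]=\{0,\ldots,k-1\}$. We may assume
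$k\le\lceil\log_2n\rceil+1$, since the scheme for this value also satisfies
Theorem~\ref{T-main} for every larger $k$.

\subsection{Bunches and clusters}

The material of this subsection is due to Thorup and Zwick~\cite{TZ01,TZ05}. A
\emph{hierarchy} is a chain $V=A_0\supseteq\cdots\supseteq A_{k-1}\ne\emptyset$,
together with $A_k=\emptyset$. The \emph{rank} of $w$ is the largest $j$ with
$w\in A_j$. The \emph{height} of $x$ at level $i$ is $h_i(x)=d(x,A_i)$, so
$0=h_0(x)\le\cdots\le h_{k-1}(x)<h_k(x)=\infty$. For $i\in[k]$, the
\emph{pivot} $p_i(x)$ is a vertex of $A_i$ nearest to $x$, with ties broken
toward larger rank. The \emph{cluster} of a vertex $w$ of rank $j$, and the
\emph{bunch} of a vertex $x$, are
\[
C(w)=\{x\in V\mid d(w,x)<h_{j+1}(x)\},\qquad B(x)=\{w\in V\mid x\in C(w)\}.
\]

\begin{lemma}[\cite{TZ05}]\label{L-TZ}
\leavevmode
\begin{enumerate}
\item[(a)] $x\in C(p_i(x))$ for all $x\in V$ and $i\in[k]$.
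\item[(b)] For every $w\in V$, there is a tree $T(w)\subseteq G$ with vertex
set $C(w)$ and root $w$, in which every path from the root is a shortest path
of $G$.
\item[(c)] Some hierarchy has $\sum_w|C(w)|=\sum_x|B(x)|\le kn^{1+1/k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We recall the arguments for completeness.

(a) Let $j\ge i$ be the rank of $p_i(x)$. By the tie rule, every vertex of
$A_{j+1}\subseteq A_i$ is strictly farther from $x$ than $p_i(x)$ is.

(b) Let $w$ have rank $j$, and take a shortest-path tree of $G$ rooted at $w$.
Clearly $w\in C(w)$. If $y$ is an ancestor of $x\in C(w)$, then
$d(w,y)=d(w,x)-d(x,y)<h_{j+1}(x)-d(x,y)\le h_{j+1}(y)$, so $y\in C(w)$. Hence
$C(w)$ induces a subtree.

(c) Let $q=n^{-1/k}$. Keep one fixed vertex in all of $A_0,\ldots,A_{k-1}$. For
$j<k-1$, put each other vertex of $A_j$ in $A_{j+1}$ independently with
probability $q$. Fix $x$ and $j<k-1$, and list $A_j$ by distance from $x$. The
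vertices of rank $j$ in $B(x)$ precede all of $A_{j+1}$ in this list, so their
expected number is at most $\sum_{t\ge1}(1-q)^t=1/q-1$. Also
$\EE|A_{k-1}|\le1+nq^{k-1}=1+1/q$. Thus $\EE|B(x)|\le k/q$. Sum over $x$, and
fix an outcome in which the sum is at most its expectation.
\end{proof}

Our stretch analysis holds for every hierarchy. So one can also use the
deterministic construction of~\cite{RTZ05}, whose bunches have $\Ot(n^{1/k})$
vertices.

\begin{lemma}[Corollary~2.7 of~\cite{TZ01}, see also~\cite{FG01}]\label{L-tree}
In a tree $T$ with at most $n$ vertices and given $O(\log n)$-bit port numbers,
the vertices have labels $\Lb(x,T)$ of $O(\log^2n)$ bits with the following
property. For $x\ne y$, the labels $\Lb(x,T)$ and $\Lb(y,T)$ alone determine
the port by which the tree path to $y$ leaves $x$.
\end{lemma}

\section{Overview}\label{S-over}

\paragraph{The framework.}
The distance query of~\cite{TZ05} examines $p_0(u),p_1(v),p_2(u),\ldots$ until
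it finds a pivot whose cluster contains both $u$ and $v$. Let
$r_0,r_1,r_2,\ldots$ be the corresponding heights, which the source knows, and
let $d=d(u,v)$. A message can try the $i$-th pivot at an extra cost of at most
$2r_i$, and the try is sure to succeed if the \emph{gap} $r_{i+1}-r_i$ exceeds
$d$. The first level with such a gap has $r_i\le(k-1)d$. So a source that knows
$d$ achieves stretch $2k-1$, as noted in~\cite{KR25}.

\paragraph{The difficulty.}
Without $d$, the source cannot recognize this level. If it tries every level,
it may pay $\Theta(k^2)d$. If it skips a level with a large gap, it may miss a
success, and it pays for this gap in each later try.

\paragraph{The randomized choice.}
A height is the sum of the gaps below it, so a gap is paid once for each try
above it. There are $k-1$ finite gaps. It is therefore enough that a gap $g>0$
is paid at most $d/g$ times in expectation. To achieve this, the source keeps
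the running maximum of the gaps. When a level raises the maximum from $m$ to
$m'$, the source skips it with probability $m/m'$. While the maximum is at most
$d$, the probabilities of the tries are bounded by a telescoping sum. Once it
exceeds $d$, every try succeeds, and the probability of getting further is a
telescoping product.

\section{Labeled routing with average storage}\label{S-avg}

We describe the tables (Section~\ref{S-prep}), how a message tries one level
(Section~\ref{S-frame}), and which levels it tries (Section~\ref{S-choose}).
The first two parts follow~\cite{KR25,CKLR26}.

\subsection{Preprocessing}\label{S-prep}

Fix the hierarchy of Lemma~\ref{L-TZ}(c), and apply Lemma~\ref{L-tree} to each
tree $T(w)$. The label $\Lb(x)$ consists of $\id(x)$ and, for each $i\in[k]$,
\[
h_i(x),\qquad \id(p_i(x)),\qquad \Lb(x,T(p_i(x))),\qquad
\Lb(p_i(x),T(p_i(x))).
\]
The table $\RT(x)$ consists of $\Lb(x)$ and two dictionaries:
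\begin{itemize}
\item the \emph{bunch dictionary}, which maps $\id(w)$ to $\Lb(x,T(w))$ for
$w\in B(x)$;
\item the \emph{cluster dictionary}, which maps $\id(y)$ to $\Lb(y,T(x))$ for
$y\in C(x)$.
\end{itemize}
A label has $\Ot(k)$ words. By Lemma~\ref{L-TZ}(c) and $k=O(\log n)$, the
tables have $\Ot(n^{1+1/k})$ words in total.

Each vertex of $T(w)$ has its own label for this tree in its bunch dictionary.
Hence a message at a vertex of $T(w)$, with $\id(w)$ and $\Lb(y,T(w))$ in its
header, can follow the tree path to $y$.

\subsection{The routing framework}\label{S-frame}

Consider a message from $u$ to $v\ne u$, and let $d=d(u,v)$. Let $x_i=u$ for
even $i$ and $x_i=v$ for odd $i$, and set
\[
w_i=p_i(x_i)\quad(0\le i<k),\qquad r_i=h_i(x_i)\quad(0\le i\le k).
\]
Thus $r_0=0$, and only $r_k$ is infinite. The source reads these pivots and
heights from $\Lb(u)$ and $\Lb(v)$. Call a level $i\in[k]$ \emph{good} if
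$C(w_i)$ contains both $u$ and $v$. Since $x_i\in C(w_i)$ by
Lemma~\ref{L-TZ}(a), this just means that $x_{i+1}\in C(w_i)$.

A message at $u$ \emph{tries} level $i$ as follows.
\begin{itemize}
\item If $i$ is odd, $u$ looks for $w_i$ in its bunch dictionary. If it is
there, the message goes to $v$ in $T(w_i)$, using the tree label in $\Lb(v)$.
Otherwise it stays at $u$.
\item If $i$ is even, the message goes to $w_i$ in $T(w_i)$ and carries
$\Lb(u,T(w_i))$. Both tree labels needed for this are in $\Lb(u)$. Then $w_i$
looks for $v$ in its cluster dictionary. If it is there, the message goes on to
$v$ in $T(w_i)$, using the tree label found. Otherwise it goes back to $u$ in
$T(w_i)$.
\end{itemize}

\begin{lemma}\label{L-try}
Let $i\in[k]$.
\begin{enumerate}
\item[(a)] If level $i$ is good, trying it delivers the message by a walk of
length at most $d+2r_i$. Otherwise, the message ends at $u$ after a walk of
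length at most $2r_i$.
\item[(b)] If $r_{i+1}-r_i>d$, then level $i$ is good. In particular, level
$k-1$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $d(w_i,x_i)=r_i$, and so $d(w_i,x_{i+1})\le r_i+d$.

(a) For both parities, the lookup tests whether $x_{i+1}\in C(w_i)$. By
Lemma~\ref{L-TZ}(b), a successful try has length at most
$d(u,w_i)+d(w_i,v)\le2r_i+d$. A failed try has length $0$ for odd $i$ and
$2r_i$ for even $i$.

(b) Let $j\ge i$ be the rank of $w_i$. Then
$d(w_i,x_{i+1})\le r_i+d<r_{i+1}=h_{i+1}(x_{i+1})\le h_{j+1}(x_{i+1})$, so
$x_{i+1}\in C(w_i)$.
\end{proof}

\subsection{Choosing the levels}\label{S-choose}

\begin{restated}
\mainstatement
\end{restated}

The source sets $m_0=1$ and, for each $i\in[k]$, flips an independent coin:
\begin{equation}\label{e-rule}
m_{i+1}=\max\{m_i,\ r_{i+1}-r_i\},\qquad
\Pr[\text{level $i$ is skipped}]=\frac{m_i}{m_{i+1}}.
\end{equation}
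The levels that are not skipped are \emph{selected}. The message tries the
selected levels in increasing order, and stops at the first good one
(Algorithm~\ref{A-route}). Since $m_{k-1}<m_k=\infty$, level $k-1$ is always
selected, so the message always arrives.\footnote{The probabilities are
rational. Each coin can be simulated exactly, by comparing fair bits with the
binary expansion of its probability.}

\begin{algorithm}[t]
\caption{$\mathtt{Route}(u,v)$}\label{A-route}
$m_0\gets1$\;
\For{$i=0,\ldots,k-1$}{
  $m_{i+1}\gets\max\{m_i,\ r_{i+1}-r_i\}$\;
  select level $i$ with probability $1-m_i/m_{i+1}$\;
}
\ForEach{selected level $i$, in increasing order}{
  try level $i$, and stop if the message is delivered\;
}
\end{algorithm}

\paragraph{Stretch analysis.}
For $j\in[k]$, let $N_j$ be the number of levels $i\ge j$ that the message
tries.

\begin{lemma}\label{L-count}
$\EE[N_j]\le d/m_j$ for every $j\in[k]$.
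\end{lemma}
\begin{proof}
Since $m_0=1\le d<m_k$, there is an $s\in[k]$ with $m_s\le d<m_{s+1}$. We show
that $\EE[N_j]\le m_s/m_j$.

If a level $i\ge s$ is selected, then $m_{i+1}>m_i$. Hence
$r_{i+1}-r_i=m_{i+1}>d$, and the level is good by Lemma~\ref{L-try}(b). So
among the levels $i\ge s$, only the first selected one can be tried.

Suppose that $j\ge s$. Then $N_j\le1$, and $N_j=0$ unless all of the levels
$s,\ldots,j-1$ are skipped. Therefore
\[
\EE[N_j]\le\prod_{i=s}^{j-1}\frac{m_i}{m_{i+1}}=\frac{m_s}{m_j}.
\]

Suppose that $j<s$. Then $N_j$ is at most $1$ plus the number of selected
levels among $j,\ldots,s-1$. Therefore
\[
\EE[N_j]\le1+\sum_{i=j}^{s-1}\frac{m_{i+1}-m_i}{m_{i+1}}
\le1+\sum_{i=j}^{s-1}\frac{m_{i+1}-m_i}{m_j}=\frac{m_s}{m_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Section~\ref{S-prep} bounds the tables and the labels. The header holds the
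$k=O(\log n)$ coin outcomes, the current level, the stage of the current try,
one tree identifier, and at most two tree labels. This is $\Ot(1)$ words.

We have $r_i=\sum_{j=1}^i(r_j-r_{j-1})$, and each difference $r_j-r_{j-1}$,
whatever its sign, is at most $m_j$. So Lemma~\ref{L-try}(a) gives
\[
\hat d(u,v)\le d+2\sum_{i\text{ tried}}r_i
=d+2\sum_{j=1}^{k-1}(r_j-r_{j-1})N_j
\le d+2\sum_{j=1}^{k-1}m_jN_j.
\]
The numbers $m_j$ do not depend on the coins. By Lemma~\ref{L-count},
\[
\EE[\hat d(u,v)]\le d+2(k-1)d=(2k-1)\,d(u,v).\qedhere
\]
\end{proof}

\section{Discussion}\label{S-disc}

Our source chooses its route with $O(k)$ arithmetic operations and at most $k$
biased coins. The scheme of~\cite{CKLR26} has a feature beyond
Theorem~\ref{T-main} that ours lacks: it visits at most one pivot of the
source, and each of its outcomes has stretch $O(k)$. Our message may visit
several pivots, and we bound only its expected length.

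The same authors ask whether stretch $2k-1$ is possible with deterministic
routing, and whether expected stretch $2k-1$ is possible with
$\Ot(n^{1/k})$ words at every vertex. Our proof settles neither question. It
needs the coins in Lemma~\ref{L-count}, and it needs each pivot to store its
whole cluster.

\end{document}
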